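\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\charfn}{\mathbbm{1}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zd}{{\Z^d}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}

\begin{document}

\title[]{A compactly supported function whose affine images span no $L^p$, $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nonzero, real, radial function $\psi$, supported in the unit ball of $\Rd$ and belonging to $L^q$ for every $q<1$, such that Jensen's inequality
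\[
\int_\Rd \log |1+g| \, dx \geq 0
\]
holds for every linear combination $g$ of the functions $\psi(ax-y)$, where $a \in GL_d(\R)$ and $y \in \Rd$. Hence no choice of dilations and translations makes $\psi$ span $L^p(\Rd)$, for any $p \in (0,1)$.

The integrability exponent is sharp: the translates and dilates of a nonzero compactly supported function in $L^1$ always span these spaces.

Tools include a Bellman function, and a deterministic function whose affine images imitate independent random variables.
\end{abstract}

\maketitle

\section{\bf Introduction}

A function with compact support can be shrunk and moved at will, and so one expects that every other function can be assembled from such copies. Duality confirms this expectation in $L^p=L^p(\Rd)$ when $1<p<\infty$. When $0<p<1$ the task looks easier still, because no continuous linear functional can stand in the way. We show that the expectation is nevertheless false.

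Given $\psi \in L^p$ with $0<p<1$, and invertible real $d \times d$ matrices $a_j$ and $b$, the \emph{synthesis operator}
\[
Sc = \sum_{j>0} \sum_{k \in \Zd} c_{j,k} |\det a_j|^{1/p} \psi(a_j x - bk)
\]
is continuous from $\ell^p(\Z_+ \times \Zd)$ into $L^p$. Laugesen \cite{L08} proved that $S$ is onto if $\| a_j^{-1} \| \to 0$ and
\begin{equation} \label{bite}
\int_{[0,1)^d} \Big| 1 - \lambda \sum_{k \in \Zd} \psi(b(x-k)) \Big|^p \, dx < 1 \qquad \text{for some scalar $\lambda$.}
\end{equation}
He asked whether \eqref{bite} can be weakened or removed, and whether large scales would bring in new synthesizers \cite[\S4]{L08}.

Some hypothesis is needed, since in one dimension $\psi$ might lie in the Hardy class of a half-plane. But that obstruction comes from analyticity, and it never applies to a function that vanishes on an interval. So the substantial question concerns localized synthesizers. Must a nonzero $\psi \in L^p$ with compact support span $L^p$, at least if we may use \emph{every} dilation matrix and \emph{every} translation?

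Theorem~\ref{jensen} says no. One radial profile serves as a counterexample for all $p \in (0,1)$ and in all dimensions, and it misses being integrable only by a power of the logarithm. The failure is as complete as it could be: by Corollary~\ref{nospan}, no combination of affine images of $\psi$ approximates an indicator function better than $0$ does. Theorem~\ref{integrable} shows that no integrable example exists. Thus $q=1$ is the exact exponent for which compact support and membership in $L^q$ guarantee spanning.

\subsubsection*{Discussion.} Filippov and Oswald \cite{FO95} showed that the dyadic translates and dilates of a nonzero real function in $L^2(0,1)$ span $L^p(0,1)$ for $p<1$. Their key inequality is the prototype of \eqref{bite}. Tachev found that it fails for certain functions $\psi(x)=x^{-\beta}\charfn_{[0,1)}$; see \cite[\S6.6]{L08}. Those functions still span, though, because $\psi(x)-2^\beta \psi(2x)$ is bounded and has nonzero integral. Any counterexample must withstand all cancellations of this kind between different copies.

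The closest work on the full family of translates and dilates is by Aleksandrov. He studied the spans of Cauchy and Riesz kernels \cite{A79,A06} and spectral subspaces \cite{A07}, and proved that $L^p$ has a continuum of maximal translation and dilation invariant subspaces \cite{A08}. We know of no earlier proper invariant subspace containing a nonzero function of compact support.

Here is the idea of the construction. Adding independent noise with sufficiently heavy tails raises the expected value of $\log|x|$. We would like the copies of $\psi$ to act as such noise, however many of them are used and however closely they overlap. No bounded function can do this. So we build $\psi$ in stages, and at each stage we supplement it with a fictitious random noise that enforces Jensen's inequality. The next stage replaces the fictitious noise by a rapidly oscillating function, and pays for all errors with a new fictitious noise that is much smaller in $L^q$.

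Several ingredients are borrowed. We use the Gaussian behavior of lacunary sums \cite{SZ47}, random grids with good and bad intervals \cite{NTV03}, Maurey's sampling method \cite{P81}, and a stochastic ordering of Pareto variables \cite{CEW}. The requirement that a distribution vary slowly with position at every scale is modeled on smooth sets in the sense of Kahane; see \cite{NS}.

\subsubsection*{Notation.} Functions are complex valued unless we say otherwise. The metric on $L^p$ is $\| f-g \|_p^p = \int |f-g|^p \, dx$. An \emph{affine image} of $\psi$ is a function $\psi(ax-y)$ with $a \in GL_d(\R)$ and $y \in \Rd$. For random vectors $U,V$, the Wasserstein distance $\cW(U,V)$ is the minimum of $\E \max_l |U_l-V_l|$ over all couplings.

\subsubsection*{Useful fact.} On each line in $\Rd$, the function $|ax-y|^2$ takes the form
\[
P(t) = \rho + \frac{(t-t_0)^2}{r^2}, \qquad \rho \geq 0, \quad r>0 .
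\]
We call $P$ a \emph{parabola} of \emph{width} $r$, and call $[t_0-r,t_0+r]$ its \emph{interval}. Note that $P>1$ outside the interval, and that $|P'| \leq 2/r$ wherever $P \leq 1$. This observation reduces affine images of radial functions to one dimension.

\section{\bf Results}

We begin with the counterexample and its consequences. Then we show its integrability is essentially best possible, and state the main tool.

\begin{theorem}[Jensen's inequality with compact support] \label{jensen}
There is a Borel function $\Psi : [0,\infty) \to \R$, vanishing on $[1,\infty)$, such that in every dimension $d$ the function $\psi(x)=\Psi(|x|^2)$ has the following properties.
\begin{itemize}
\item[(a)] $\psi$ is a nonzero element of $L^q$ for every $q \in (0,1)$, and
\[
|\{ |\psi| > \lambda \}| \leq C_d \frac{(\log \lambda)^4}{\lambda}, \qquad \lambda \geq e^2 .
\]
\item[(b)] If $g$ is a finite linear combination of affine images of $\psi$, then $\log|1+g|$ is integrable and
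\[
\int_\Rd \log|1+g| \, dx \geq 0 .
\]
\end{itemize}
\end{theorem}
Section~\ref{jensen_proof} has the proof.

\begin{corollary}[Failure of affine synthesis] \label{nospan}
Take $\psi$ from Theorem~\ref{jensen}, let $p \in (0,1)$, and write $\cX^p$ for the closed span in $L^p$ of all affine images of $\psi$. Then for every set $E$ of finite measure,
\[
\| \charfn_E - g \|_p \geq \| \charfn_E \|_p , \qquad g \in \cX^p .
\]
Further, $\cX^p$ contains no nonzero integrable function.
\end{corollary}
The proof is in Section~\ref{nospan_proof}. Since the range of $S$ lies in $\cX^p$, it is not dense, whatever the matrices $a_j$ and $b$ may be. Large scales, irregular translations, rotations and shears do not help. So hypothesis \eqref{bite} cannot be removed for any dilation sequence, even for real synthesizers with compact support.

\begin{quotation}
\noindent {\small \textsc{Example.} In one dimension, translate and dilate $\psi$ so that it is supported in $[0,1]$. The constant function $1$ then has distance $1$ from the span of the Filippov--Oswald system $\{ \psi(2^j x-k) : j \geq 0, \ 0 \leq k < 2^j \}$, in every space $L^p(0,1)$ with $p<1$.}
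\end{quotation}

Integrable functions behave in the opposite way, and one fixed dilation sequence works for all of them.

\begin{theorem}[Integrable synthesizers] \label{integrable}
Let $p \in (0,1)$, let $a_j=jI$, and let $b$ be invertible. If $\psi \in L^p \cap L^1$ is nonzero, and is either real valued or compactly supported, then $S$ maps $\ell^p(\Z_+ \times \Zd)$ onto $L^p$.
\end{theorem}
We include this theorem to establish sharpness, and prove it in Section~\ref{integrable_proof}. The method is standard: Wiener's lemma, followed by the iteration used in \cite{FO95,L08}. For related density results see \cite{A07}.

\vspace{6pt} Now we describe the oscillating functions from which $\Psi$ is built. Fix an integer $\Lambda \geq 2$. Call a parabola \emph{narrow} if $\rho,t_0 \in [0,1]$ and $1/\Lambda \leq r \leq 1$. Call it \emph{wide} if $r \geq 2$ and $P \leq 1$ on $[0,1]$.

\begin{proposition}[Decoupling] \label{decouple}
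Let $Y$ be a real random variable with $|Y| \leq T$, let $N,\Lambda \geq 2$ be integers, and let $\eta>0$. Then there is a locally Lipschitz function $\varphi : [0,\infty) \to [-T,T]$ with the following property.

Given narrow parabolas $P_1,\dots,P_N$ and wide parabolas $P_{N+1},\dots,P_{2N}$, there exist a random partition $\pi$ of $\{1,\dots,N\}$ and a random vector $Z \in [-T,T]^N$ such that
\begin{itemize}
\item[(i)] $|P_l-P_{l'}| \leq \eta$ on $[0,1]$ whenever $l$ and $l'$ lie in the same block of $\pi$;
\item[(ii)] the $\cW$-distance between
\[
\big( t,\varphi(P_1(t)),\dots,\varphi(P_{2N}(t)) \big) \quad \text{and} \quad \big( t,Y_{\pi(1)},\dots,Y_{\pi(N)},Z \big)
\]
is at most $\eta$.
\end{itemize}
Here $t$ is uniform on $[0,1]$, $\pi(l)$ is the block containing $l$, and the $Y_A$ are copies of $Y$ indexed by subsets $A \subset \{ 1,\dots,N \}$. In the second vector, $t$, $\pi$, $Z$ and all the $Y_A$ are independent.
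\end{proposition}
Thus the narrow copies behave like independent samples of $Y$, except that some nearly coincident copies share a sample. The wide copies may be correlated among themselves in any way, but they show no pattern in $t$ that a narrow copy could exploit. It is essential that $r$ has no upper bound for a wide parabola. Section~\ref{decouple_proof} has the proof.

\section{\bf Remarks on $L^p$ for $p \geq 1$, and on Hardy classes}

Nothing like Corollary~\ref{nospan} occurs for $p \geq 1$. If $\psi \in L^p$ is nonzero with compact support, and $f \in L^{p'}$ annihilates all its affine images, then $\widehat{f}$ is supported at the origin. Hence $f=0$ when $p>1$, and $f$ is constant when $p=1$. The difficult problems in that range concern lattices, as with Meyer's Mexican hat problem, solved by Bui and Laugesen \cite{BL11}.

For $p<1$ the classical source of invariant subspaces is the Hardy class $H^p$ of the upper half-plane. For instance, when $1/3<p<1$ it contains every affine image of the real function $1/(x^3-x)$. Linear combinations $g$ of these images satisfy Jensen's inequality because $\log|1+g|$ extends subharmonically. But a nonzero Hardy function cannot vanish on a set of positive measure. Theorem~\ref{jensen} produces the same inequality with no analytic continuation behind it.

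Our example is necessarily exceptional. For fixed expanding dilations and a fixed lattice, the surjective synthesizers form an open dense subset of $L^p$, by \cite{L08}. Corollary~\ref{nospan} says that the union of these open sets, over all dilations and lattices, still omits a nonzero function of compact support.

\section{\bf Open problems}

\subsection*{Reach weak $L^1$?}
Theorems~\ref{jensen} and \ref{integrable} leave a logarithmic gap. Do the affine images of every nonzero compactly supported function in weak $L^1$ span $L^p$?

\subsection*{Find an explicit example?}
The frequencies in our construction are chosen by a compactness argument. It would be interesting to have a formula for some compactly supported function satisfying Theorem~\ref{jensen}(b).

\section{\bf A Bellman function} \label{bellman}

For $z=x+iy \neq 0$ with $y \geq 0$, define
\[
B(z) = \int_0^1 \log |x+iy/u| \, du .
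\]
Writing $x=|z| \sin \vartheta$ and $y=|z| \cos \vartheta$ with $|\vartheta| \leq \pi/2$, one computes
\[
B(z) = \log|z| + \vartheta \cot \vartheta , \qquad \partial_y B(z) = \frac{\vartheta}{|z| \sin \vartheta} .
\]
So $B$ is smooth up to the boundary away from $0$, and $B(x)=\log|x|$ on the real axis. Also $B(\lambda z)=B(z)+\log \lambda$ for $\lambda>0$, and
\begin{equation} \label{Bbounds}
\begin{gathered}
\log|z| \leq B(z) \leq \log|z|+1 , \qquad \frac{1}{|z|} \leq \partial_y B \leq \frac{2}{|z|} , \\
|\nabla B| \leq \frac{C}{|z|} , \qquad |\nabla^2 B| \leq \frac{C}{|z|^2} .
\end{gathered}
\end{equation}
In particular $B$ increases with $y$. The imaginary part of $z$ will hold the fictitious noise. The next lemma trades such noise for a bounded real noise, together with a new imaginary noise that is rarely nonzero.

\begin{lemma}[Trading imaginary noise for real noise] \label{trade}
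Let $\tau \geq 0$ be a bounded random variable. For every sufficiently large $T$ there is a real random variable $Y$, with
\[
|Y| \leq T, \qquad \E|Y|^q \leq (1-q)^{-2} \, \E \tau^q \quad (0<q<1),
\]
that has the following property. Let $\tau^*$ equal $T$ with probability $(\log T)^2/T$ and equal $0$ otherwise. If $\Imag z>0$ and $\beta_1,\dots,\beta_n$ are real numbers with sum $\beta$, then
\begin{equation} \label{tradeeq}
\E B \Big( z + \beta Y + i \sum_l |\beta_l| \tau_l^* \Big) \geq \E B(z+i|\beta| \tau) ,
\end{equation}
where the $\tau_l^*$ are copies of $\tau^*$, independent of each other and of $Y$.

If $\tau \equiv 1$, then in addition $\Prob(|Y| \geq 1) \geq 1/3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{trade}]
Let $\omega,\omega'$ satisfy $\Prob(\omega>\lambda)=\Prob(\omega'>\lambda)=1/\lambda$ for $\lambda \geq 1$, let $\xi$ be standard Cauchy, and let $U$ be uniform on $[-1,1]$. Take them independent of each other and of $\tau$. Then $B(x+iy)=\E \log|x+iy\omega|$.

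If $y,y' \geq 0$ and $\lambda>y+y'$, then since $\omega,\omega' \geq 1$,
\begin{align*}
\Prob(y\omega+y'\omega' \leq \lambda) & \leq \Prob(y\omega \leq \lambda-y') \, \Prob(y'\omega' \leq \lambda-y) \\
& = \frac{(\lambda-y-y')^2}{(\lambda-y)(\lambda-y')} \leq 1-\frac{y+y'}{\lambda} .
\end{align*}
Thus $y\omega+y'\omega'$ is stochastically larger than $(y+y')\omega$. (This is a special case of \cite{CEW}.) Put $\zeta=\tau \omega' \xi$. The Poisson formula $\E \log|w+y'\xi|=\log|w+iy'|$, valid for $\Imag w \geq 0$, now gives
\begin{equation} \label{zetaeq}
\E B(z+\zeta) = \E \log|x+i(y\omega+\tau\omega')| \geq \E B(z+i\tau) .
\end{equation}

Define $Y=\zeta$ if $|\zeta| \leq T$, and $Y=TU$ otherwise. Then $Y$ is symmetric and $|Y| \leq \min(|\zeta|,T)$. The moment bound follows from $\E \omega^q=(1-q)^{-1}$ and $\E|\xi|^q=1/\cos(\pi q/2) \leq (1-q)^{-1}$. When $\tau \equiv 1$ we have $\Prob(|\zeta| \geq 1) \geq \Prob(|\xi| \geq 1)=1/2$, which gives the last assertion for large $T$.

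Let $C_\tau$ denote constants depending only on $\tau$. We have $\Prob(|\zeta|>\lambda) \leq C_\tau \lambda^{-1} \log \lambda$ for $\lambda \geq 2$. We claim
\begin{equation} \label{truncation}
\E B(z+Y) \geq \E B(z+i\tau) - C_\tau \frac{\log T}{T+|z|} .
\end{equation}
Suppose first that $|z| \leq 2T$. Then $\E B(z+TU) \geq \E \log|x+TU| \geq \log T-1$, while $B(z+\zeta) \leq \log(3|\zeta|)+1$ if $|\zeta|>T$. Hence
\[
\E B(z+\zeta) - \E B(z+Y) \leq \E \big[ ( 4+\log(|\zeta|/T) ) \charfn_{|\zeta|>T} \big] \leq C_\tau \frac{\log T}{T} ,
\]
and \eqref{truncation} follows from \eqref{zetaeq}. Suppose next that $|z|>2T$. By symmetry of $Y$, Taylor's formula and \eqref{Bbounds},
\[
\E B(z+Y) \geq B(z) - C \frac{\E Y^2}{|z|^2} \geq B(z) - C_\tau \frac{T \log T}{|z|^2} .
\]
Since $\E B(z+i\tau) \leq B(z)+C_\tau/|z|$, we again obtain \eqref{truncation}.

Inequality \eqref{tradeeq} is clear if $\beta=0$. Otherwise scaling and symmetry reduce it to $\beta=1$, in which case $\sum |\beta_l| \geq 1$. So $\Sigma=\sum |\beta_l| \tau_l^*$ is at least a convex combination of the $\tau_l^*$. The lower bound on $\partial_y B$ and the concavity of the logarithm yield
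\begin{align*}
\E B(z+Y+i\Sigma) - \E B(z+Y) & \geq \E \log \Big( 1+\frac{\Sigma}{T+|z|} \Big) \\
& \geq \E \log \Big( 1+\frac{\tau^*}{T+|z|} \Big) \geq \frac{(\log T)^2}{2(T+|z|)} .
\end{align*}
For large $T$ this gain exceeds the loss in \eqref{truncation}.
\end{proof}

\section{\bf Proofs}

\subsection{\bf Proof of Proposition~\ref{decouple} --- decoupling} \label{decouple_proof} \

[Step 1.] First we define $\varphi$. Fix an integer $M \geq \max(1,8TN^2/\eta)$, and let $G=(G_0,\dots,G_M)$ be a standard Gaussian vector. Take Borel maps $H : \R \to [-T,T]$ and $\mu : \R \to \{1,\dots,M\}$ such that $H(G_0)$ has the law of $Y$ and $\mu(G_0)$ is uniformly distributed. Put
\[
f^*(x_0,\dots,x_M) = H(x_{\mu(x_0)}) ,
\]
so that coordinate $0$ selects which other coordinate to use. Choose a Lipschitz function $f : \R^{M+1} \to [-T,T]$ with $\E|f(G)-f^*(G)| \leq \eta/(4N)$. Given integers $K$ and $n$, let $\cK_m=\{ mK+1,\dots,(m+1)K \}$ and define
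\[
\varphi(u) = f(g_0(u),\dots,g_M(u)), \qquad g_m(u) = \sqrt{2/K} \sum_{k \in \cK_m} \cos ( n^{2^k} u^2 ) .
\]

Fix $K$ large enough for Step~4 below; the choice depends only on $N,M,f,\eta$. We claim $\varphi$ works for all large $n$. If not, then for each $n$ in some infinite sequence there are parabolas $P_l=P_l^{(n)}$ for which the conclusion fails. We will pass to subsequences and reach a contradiction.

\vspace{6pt} [Step 2.] Next we discard a bounded number of resonant frequencies. For a polynomial $Q$, let $\| Q \|_*$ be the largest modulus of its coefficients, ignoring the constant term. For $a \in \Z^{2N}$ put $Q_a=\sum_l a_l P_l^2$. The coefficients of the $P_l$ are bounded independently of $n$. So by a diagonal argument we may assume the limit
\[
\nu(a) = \lim_{n \to \infty} \frac{\log \| Q_a \|_*}{\log n} \in [-\infty,0]
\]
exists for every $a$. We have $\nu(ja)=\nu(a)$ for integers $j \neq 0$. Also $\nu(a+a') \leq \max(\nu(a),\nu(a'))$, with equality if $\nu(a) \neq \nu(a')$. Hence vectors with distinct finite values of $\nu$ are linearly independent, and $\nu$ has at most $2N$ finite values.

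Call an index $k$ \emph{resonant} if there are finite values $\nu_1,\nu_2$ of $\nu$ such that $2^k+\nu_1=0$, or such that $2^k+\nu_1=2^{k'}+\nu_2$ for some $k' \neq k$. A nonzero difference $2^k-2^{k'}$ determines $k$ and $k'$, and so at most $6N^2$ indices are resonant. Deleting them changes each $g_m$ by at most $6N^2\sqrt{2/K}$.

\vspace{6pt} [Step 3.] The remaining phases become independent. For nonresonant $k$ consider the random point
\[
\Theta_k^{(n)} = \big( n^{2^k} P_l(t)^2 \big)_{l=1}^{2N} \in (\R/2\pi\Z)^{2N} .
\]
We may assume its value at $t=0$ converges to some $\theta_k$. Choose $a_k \in \Z^{2N}$ for each nonresonant $k$, and let $Q=\sum_k n^{2^k} Q_{a_k}$. If all the numbers $2^k+\nu(a_k)$ are negative, then $\| Q \|_* \to 0$. Otherwise the largest of them is positive and occurs for only one $k$, so that $\| Q \|_* \to \infty$.

Van der Corput's lemma gives $|\int_0^1 e^{iQ} \, dt| \leq C \| Q \|_*^{-1/4}$ for real polynomials of degree at most $4$; see \cite[Chapter VIII]{S93}. Thus for each $j \in \Z$,
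\[
\int_0^1 e^{2\pi ijt} e^{iQ(t)} \, dt \to \charfn_{j=0} \prod_k \charfn_{2^k+\nu(a_k)<0} \, e^{i a_k \cdot \theta_k} .
\]
These integrals are the Fourier coefficients of the joint law of $t$ and the $\Theta_k^{(n)}$. Therefore that law converges weakly to the law of \emph{independent} variables $t$ and $\Theta_k$, where
\begin{equation} \label{limitlaw}
\E e^{i a \cdot \Theta_k} = \charfn_{2^k+\nu(a)<0} \, e^{i a \cdot \theta_k} .
\end{equation}

We compute the correlations that involve a narrow parabola. The leading coefficient of $P_l^2$ is at least $1$ for $l \leq N$, and lies in $(0,1/16]$ for $l>N$. Let $e_l$ denote the unit vectors and take $l \leq N$. Then $\nu(e_l)=0$, and $\nu(e_l+e_{l'})=0$ for all $l'$, and $\nu(e_l-e_{l'})=0$ for $l'>N$. By \eqref{limitlaw}, $\cos \Theta_{k,l}$ has mean zero and is uncorrelated with $\cos \Theta_{k,l'}$ for every $l'>N$.

For $l,l' \leq N$ and any $k$, write $l \sim_k l'$ if $2^k+\nu(e_l-e_{l'})<0$. This is an equivalence relation, and it becomes finer as $k$ increases. We have
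\begin{equation} \label{separate}
\sup_{[0,1]} |P_l-P_{l'}| \leq C_\Lambda \| P_l^2-P_{l'}^2 \|_* .
\end{equation}
Indeed, $P_l+P_{l'}$ ranges over a compact set of polynomials of degree exactly $2$, and no nonzero multiple of such a polynomial is constant. So if $l \sim_k l'$, then $n^{2^k}(P_l^2-P_{l'}^2) \to 0$, constant term included. Hence for nonresonant $k$,
\[
2 \, \E [ \cos \Theta_{k,l} \cos \Theta_{k,l'} ] = \charfn_{l \sim_k l'} , \qquad l,l' \leq N .
\]

\vspace{6pt} [Step 4.] Now we apply the central limit theorem. Let
\[
V^l_m = \sqrt{2/K} \sum_{\substack{k \in \cK_m \\ \text{nonresonant}}} \cos \Theta_{k,l} , \qquad 1 \leq l \leq 2N, \quad 0 \leq m \leq M .
\]
Define a Gaussian array $(G^l_m)$, independent of $t$, as follows. Its wide part ($l>N$) has the same mean and covariance as the wide part of $V$. Its narrow part is centered and independent of the wide part, with
\[
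\E [G^l_m G^{l'}_{m'}] = \charfn_{m=m'} \, K^{-1} \# \{ k \in \cK_m : l \sim_k l' \} .
\]
The arrays $V$ and $(G^l_m)$ have the same mean, and by Step~3 their covariances differ by at most $6N^2/K$. The centered array $V-\E V$ has fixed dimension and bounded covariance, and it is a sum of independent vectors of size $O(K^{-1/2})$. So Lindeberg's theorem, with compactness of the set of covariance matrices, shows that the $\cW$-distance between the two arrays tends to $0$ as $K \to \infty$, uniformly over all the choices made above.

Recall that $f$ is Lipschitz. Thus if $K$ was chosen large enough, then for all large $n$ in our subsequence, the first vector in (ii) lies within $\eta/2$ of
\[
\big( t,f(G^1),\dots,f(G^{2N}) \big) .
\]
Put $Z=(f(G^{N+1}),\dots,f(G^{2N}))$. For $l \leq N$ the vector $G^l$ is standard Gaussian, and so we may replace $f(G^l)$ by $f^*(G^l)$ at a total cost of $\eta/4$.

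\vspace{6pt} [Step 5.] It remains to find the partition. Call $m \geq 1$ \emph{mixed} if the relation $\sim_k$ changes as $k$ runs through $\cK_m$. Fewer than $N$ values of $m$ are mixed. If $m$ is not mixed, then the variables $G^l_m$, $l \leq N$, are equal within each equivalence class and independent across classes.

Condition on the selectors $m_l=\mu(G^l_0)$, $l \leq N$, which are independent of the columns $m \geq 1$. With probability at least $1-N^2/M$, no $m_l$ is mixed. On that event, put $l$ and $l'$ in the same block of $\pi$ if $m_l=m_{l'}$ and $l \sim_k l'$ for $k \in \cK_{m_l}$. The values $f^*(G^l)=H(G^l_{m_l})$ are then constant on blocks, and are independent copies of $Y$ across blocks. On the complementary event, let $\pi$ consist of singletons and replace the values by new independent copies of $Y$. This costs at most $2TN^2/M \leq \eta/4$.

We have proved (ii) for large $n$, and (i) follows for large $n$ from \eqref{separate}. This contradiction completes the proof.

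\subsection{\bf The inductive step} \label{step_proof} \

Consider triples $(\Psi,\chi,\tau)$ in which $\Psi$ and $\chi$ are real Lipschitz functions on $[0,\infty)$ with compact support in $[0,1)$, with $0 \leq \chi \leq 1$, and $\tau \geq 0$ is a bounded random variable. Call the triple \emph{admissible} if
\begin{equation} \label{admissible}
\int_\R \Big\{ \E B \Big( z_0 + \sum_l \big[ c_l \Psi(P_l) + i |c_l| \tau_l \chi(P_l) \big] \Big) - B(z_0) \Big\} \, dt \geq 0
\end{equation}
whenever $\Imag z_0>0$, for every finite list of real numbers $c_l$ and parabolas $P_l=P_l(t)$. Here the $\tau_l$ are independent copies of $\tau$, and the parabolas need not be distinct. The integrand is bounded and has compact support.

\begin{lemma}[Realizing the noise] \label{step}
Let $(\Psi,\chi,\tau)$ be admissible, with $\Psi$ and $\chi$ supported in $[0,\alpha]$. Take $T,Y,\tau^*$ as in Lemma~\ref{trade}, and let $0<\e<1$. Let $\widetilde{\chi}$ be a Lipschitz function with values in $[0,1]$ and compact support in $[0,1)$, equal to $1$ on $[0,\widetilde{\alpha}]$ for some $\widetilde{\alpha}>\alpha$.

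Then there is a locally Lipschitz function $\varphi : [0,\infty) \to [-T,T]$ such that
\[
(\Psi+\chi\varphi, \ \widetilde{\chi}, \ \tau^*+\e)
\]
is admissible. Further, if $t$ is uniform on $[-1,1]$ then
\begin{equation} \label{law}
\cW(\varphi(\rho+t^2),Y) \leq \e , \qquad 0 \leq \rho \leq 1 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{step}]
We take $\varphi$ from Proposition~\ref{decouple}, with $\eta \leq \e$. Then \eqref{law} holds, because $\rho+(2t-1)^2$ is narrow.

Below, $C$ and $\kappa$ denote large and small positive constants depending only on $\Psi,\chi,T,\e$. They do not depend on $\varphi$, of which we use only the bound $|\varphi| \leq T$ until Step~5. Parameters $R,\Lambda,D,\gamma,N,\eta$ will be chosen in that order, independently of the data $z_0,c_l,P_l$.

Fix these data. By scaling we may assume $|z_0|=1$. We may also assume each $P_l$ takes values in $[0,\alpha]$ somewhere, since the other parabolas only increase the imaginary part. Put
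\begin{gather*}
h_l = c_l (\Psi+\chi\varphi)(P_l) + i |c_l| \tau_l^* \chi(P_l) , \\
V_l = \{ t : P_l(t) \leq \widetilde{\alpha} \}, \qquad W = \sum_l |c_l| \charfn_{V_l} .
\end{gather*}
Since $B$ increases with the imaginary part, it is enough to prove
\begin{equation} \label{goal}
\int_\R \Big\{ \E B \Big( z_0+\sum_l h_l + i\e W \Big) - B(z_0) \Big\} \, dt \geq 0 .
\end{equation}

Let $L=1+T+\| \Psi \|_\infty$, and for $v \geq 0$ define the rectangle
\[
\Omega(v) = \{ w : |\Real w| \leq Lv, \ \e v/4 \leq \Imag w \leq Lv \} .
\]
Note $\Omega(v)+\Omega(v')=\Omega(v+v')$. If $w \in \Omega(v)$ then $|z_0+w| \geq \max(1-2Lv,\e v/4)$, and so
\begin{equation} \label{size}
\kappa (1+v) \leq |z_0+w| \leq C(1+v) .
\end{equation}

\vspace{6pt} [Step 1.] First we arrange the parabolas in a tree. Let $R \geq \max(2,3/(\widetilde{\alpha}-\alpha))$, and let $\Lambda \geq R^2$ be an integer. A \emph{cell of level $m \geq 0$} is an interval $y+\ell_m[k,k+1)$, $k \in \Z$, where $\ell_m=\ell_0 \Lambda^{-m}$. Writing $r_l$ for the width of $P_l$, call $l$ \emph{good, of level $m$}, if
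\[
R \ell_{m+1} \leq r_l \leq \ell_m/R
\]
and the interval of $P_l$ lies in a single cell of level $m$. Otherwise call $l$ \emph{bad}.

Choose $\ell_0=\Lambda^\vartheta \max_l r_l$ with $\vartheta$ uniform on $[0,1]$, and then choose $y$ uniformly in $[0,\ell_0)$. Each $l$ is bad with probability at most
\[
\delta = \frac{2 \log R}{\log \Lambda} + \frac{2}{R} .
\]
So we can fix a grid for which $W_{\rm bad}=\sum_{\rm bad} |c_l| \charfn_{V_l}$ satisfies
\[
\int \frac{W_{\rm bad}}{1+W} \, dt \leq \delta \int \frac{W}{1+W} \, dt .
\]
By \eqref{Bbounds} and \eqref{size}, applied along segments in $z_0+\Omega(W)$,
\[
B \Big( z_0+\sum_l h_l+i\e W \Big) \geq B \Big( z_0+\sum_{\rm good} h_l+i\frac{\e}{2} W \Big) + \frac{\kappa W-C W_{\rm bad}}{1+W} .
\]
The last term has nonnegative integral, provided $R$ is large and $\Lambda$ is large in terms of $R$.

For a good index $l$ of level $m$, let $U_l$ be the union of the cells of level $m+1$ that meet $\{ P_l \leq \alpha \}$. This set is nonempty and contains the support of $h_l$. Also $U_l \subset V_l$, since the cells have length at most $r_l/R$ and $\alpha+3/R \leq \widetilde{\alpha}$. Thus \eqref{goal} will follow from
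\begin{equation} \label{goal2}
\int_\R \Big\{ \E B \Big( z_0+\sum_{\rm good} \big[ h_l+i\frac{\e}{2} |c_l| \charfn_{U_l} \big] \Big) - B(z_0) \Big\} \, dt \geq 0 .
\end{equation}

\vspace{6pt} [Step 2.] We add the terms in \eqref{goal2} one level at a time, starting from level $0$, and show that each cell makes a nonnegative contribution. Fix a cell $J$ of level $m$, and rescale it to $[0,1)$. Let $\cI$ be the set of good indices of level $m$ whose intervals lie in $J$. Let $\cJ$ be the set of good indices of level less than $m$ with $J \subset U_l$. All other terms of level at most $m$ vanish on $J$. The parabolas in $\cI$ are narrow, and those in $\cJ$ are wide with width at least $R$. Put
\begin{gather*}
s=1+\sum_{\cJ} |c_l| , \qquad z=z_0+\sum_{\cJ} h_l+i\frac{\e}{2}(s-1) , \\
\sigma=\sum_{\cI} |c_l| , \qquad v=\sum_{\cI} |c_l| \charfn_{U_l} , \qquad h=\sum_{\cI} h_l .
\end{gather*}
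Here $s$ and $\sigma$ are constants, while $z,v,h$ depend on $t$. By telescoping, \eqref{goal2} reduces to
\begin{equation} \label{cell}
\int_0^1 \E \Big\{ B \Big( z+h+i\frac{\e}{2} v \Big) - B(z) \Big\} \, dt \geq 0 .
\end{equation}
We may assume $\sigma>0$. Note $z \in z_0+\Omega(s-1)$, and that $h+i\e v/2$ and $h+i\e v/4$ belong to $\Omega(v)$.

Each $U_l$ with $l \in \cI$ contains one of the $\Lambda$ children of $J$. Hence
\begin{equation} \label{child}
v \geq \sigma/\Lambda \quad \text{on some interval of length $1/\Lambda$.}
\end{equation}
By \eqref{Bbounds} and \eqref{size}, the integrand in \eqref{cell} is at least $\log(1+v/s)-C$. So \eqref{child} proves \eqref{cell} when $\sigma \geq Ds$, if $D$ is large in terms of $\Lambda$. From now on assume $\sigma<Ds$.

\vspace{6pt} [Step 3.] Next we freeze the slowly varying part of $z$. Form $z^\circ$ from $z$ by replacing $\Psi(P_l(t))$ and $\chi(P_l(t))$ with their values at $t=0$, for $l \in \cJ$. The factors $\varphi(P_l(t))$ are left alone. Then $z^\circ \in z_0+\Omega(s-1)$. Since $|P_l'| \leq 2/R$ on $J$, we have $|z-z^\circ| \leq Cs/R$.

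For $z' \in z_0+\Omega(s-1)$ and $w \in \Omega(v)$,
\[
|\nabla B(z'+w)-\nabla B(z')| \leq \int_0^1 \frac{Cv \, d\theta}{(s+\theta v)^2} = \frac{Cv}{s(s+v)} .
\]
Combining this estimate with the lower bound on $\partial_y B$ gives
\[
B \Big( z+h+i\frac{\e}{2} v \Big) - B(z) \geq B \Big( z^\circ+h+i\frac{\e}{4} v \Big) - B(z^\circ) + \Big( \kappa-\frac{C}{R} \Big) \frac{v}{s+v} .
\]
We require $C/R \leq \kappa/2$. Then by \eqref{child} the last term has integral at least $2\kappa_1 \sigma/s$, where
\[
\kappa_1 = \frac{\kappa}{4\Lambda^2(1+D)} .
\]

For $0<\gamma \leq 1$ we have
\begin{align*}
B \Big( z^\circ+h+i\frac{\e}{4} v \Big) & \geq B \Big( z^\circ+h+i\frac{\e}{4} v+i\gamma\sigma \Big) - C\gamma \frac{\sigma}{s} \\
& \geq B(z^\circ+h+i\gamma\sigma) - C\gamma \frac{\sigma}{s} .
\end{align*}
Fix $\gamma$ with $C\gamma \leq \kappa_1$, and define
\[
F(z',h') = B(z'+h'+i\gamma\sigma)-B(z') .
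\]
It now suffices to prove
\begin{equation} \label{cell2}
\int_0^1 \E F(z^\circ,h) \, dt \geq -\kappa_1 \frac{\sigma}{s} .
\end{equation}

Consider $F$ on the convex domain where $z' \in z_0+\Omega(s-1)$, $|\Real h'| \leq L\sigma$ and $0 \leq \Imag h' \leq L\sigma$. On this domain, for $0 \leq \theta \leq 1$,
\[
|z'+\theta(h'+i\gamma\sigma)| \geq \max(\kappa s-3L\theta\sigma, \gamma\theta\sigma) \geq s/C_1 .
\]
Here and below, $C_1$ denotes constants that may depend also on $\gamma$. So \eqref{Bbounds} implies
\begin{equation} \label{lip}
|F(z',h')-F(z'',h'')| \leq C_1 \frac{\sigma}{s} \Big( \frac{|z'-z''|}{s} + \frac{|h'-h''|}{\sigma} \Big) .
\end{equation}
All the modifications of $(z^\circ,h)$ made below stay in this domain.

\vspace{6pt} [Step 4.] Now we bound the number of terms. Condition on the variables $\tau_l^*$ with $l \in \cJ$. Then
\[
z^\circ = z_1+\sum_{\cJ} b_l \varphi(P_l) , \qquad \sum_{\cJ} |b_l| \leq s-1 ,
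\]
where $z_1$ and $b_l=c_l \chi(P_l(0))$ are constants.

Draw $N$ indices from $\cI$ independently, with probabilities $|c_l|/\sigma$. If $l$ is drawn $n_l$ times, replace $c_l$ by $\widehat{c}_l=\operatorname{sgn}(c_l) \sigma n_l/N$. At most $N$ of the new coefficients are nonzero, and $\sum |\widehat{c}_l|=\sigma$. The variance formula for a sample mean shows that
\[
\E \Big| \sum_{\cI} (|\widehat{c}_l|-|c_l|) w_l \Big| \leq \sigma N^{-1/2} \max |w_l|
\]
for any fixed complex numbers $w_l$. Taking $w_l=h_l/|c_l|$, we see that $h$ changes by at most $C\sigma N^{-1/2}$ on average, for each $t$ and each value of the $\tau_l^*$. Sampling the $b_l$ in the same way changes $z^\circ$ by at most $CsN^{-1/2}$ on average.

By \eqref{lip}, the integral in \eqref{cell2} changes on average by at most $C_1 N^{-1/2} \sigma/s$. Choose $N$ so that $C_1 N^{-1/2} \leq \kappa_1/2$. Thus we need only prove \eqref{cell2} with $\kappa_1/2$ in place of $\kappa_1$, when each of the two sums has at most $N$ terms. We may suppose each has exactly $N$ terms, by adding zero coefficients. In the sum over $\cI$ we do so by repeating one of its parabolas.

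\vspace{6pt} [Step 5.] Finally we decouple. Regard $z^\circ/s$ and $h/\sigma$ as functions of $t$ and of the $2N$ values of $\varphi$. They are Lipschitz with constant $C\Lambda$ in the maximum norm. So Proposition~\ref{decouple}(ii) and \eqref{lip} allow us to replace the narrow values of $\varphi$ by the $Y_{\pi(l)}$, and the wide values by $Z$, with error at most $C_1\Lambda\eta\sigma/s$.

For each block $A$ of $\pi$, let $P_A$ be one of its parabolas and let $c_A=\sum_{l \in A} c_l$. By Proposition~\ref{decouple}(i), replacing $P_l$ with $P_A$ for $l \in A$ causes a further error of at most $C_1\eta\sigma/s$. Choose $\eta$ so that the two errors total at most $\kappa_1\sigma/(2s)$.

Now condition on $Z$ and $\pi$. Then $z^\circ$ has become a constant $z_2$, and $h$ has become
\[
h^\circ = \sum_A \Big[ c_A \Psi(P_A) + \chi(P_A) \Big( c_A Y_A + i \sum_{l \in A} |c_l| \tau_l^* \Big) \Big] .
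\]
For fixed $t$, apply \eqref{tradeeq} to one block after another, with $\beta_l=c_l\chi(P_A(t))$. This gives
\[
\E B(z_2+i\gamma\sigma+h^\circ) \geq \E B \Big( z_2+i\gamma\sigma+\sum_A \big[ c_A\Psi(P_A)+i|c_A| \tau_A \chi(P_A) \big] \Big) ,
\]
where the $\tau_A$ are independent copies of $\tau$. The sum on the right vanishes outside $J$. So admissibility of $(\Psi,\chi,\tau)$, at the point $z_2+i\gamma\sigma$, shows that the integral of the right side over $[0,1]$ is at least $B(z_2+i\gamma\sigma) \geq B(z_2)$. That is,
\[
\int_0^1 \E F(z_2,h^\circ) \, dt \geq 0 .
\]
This proves \eqref{cell2}, and hence the lemma.
\end{proof}

\subsection{\bf Proof of Theorem~\ref{jensen} --- Jensen's inequality} \label{jensen_proof} \

[Step 1.] We iterate Lemma~\ref{step}. Take $0.81=\alpha_0<\alpha_1<\dots<1$. Choose Lipschitz functions $0 \leq \chi_n \leq 1$ that equal $1$ on $[0,\alpha_{2n}]$ and vanish beyond $\alpha_{2n+1}$. Let $\e_n=4^{-n}\e_0$, where $\e_0 \leq 1/100$ is small.

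Start with $\Psi_0=0$ and $\tau^{(0)} \equiv 1$. The triple $(\Psi_0,\chi_0,\tau^{(0)})$ is admissible because $B$ increases with the imaginary part. Given $(\Psi_n,\chi_n,\tau^{(n)})$, apply Lemma~\ref{trade} with a large number $T_n$ to obtain $Y_n$ and $\tau^{*(n)}$. We require $T_n \geq T_{n-1}^2$ for $n \geq 1$. Lemma~\ref{step} then yields $\varphi_n$ such that
\[
\Psi_{n+1}=\Psi_n+\chi_n\varphi_n , \qquad \chi_{n+1}, \qquad \tau^{(n+1)}=\tau^{*(n)}+\e_n
\]
form an admissible triple. Define
\[
\Psi(u) = \sum_{n \geq 0} \chi_n(u) \varphi_n(u)
\]
where the series converges absolutely, and put $\Psi(u)=0$ elsewhere.

\vspace{6pt} [Step 2.] Next we prove part (a). Let $1/2 \leq q<1$. Then
\begin{equation} \label{taumoment}
\E (\tau^{(n+1)})^q \leq \e_n^q + (\log T_n)^2 \, T_n^{q-1} .
\end{equation}
By \eqref{law} and Lemma~\ref{trade},
\[
m_n(q) := \sup_{0 \leq \rho \leq 1} \frac{1}{2} \int_{-1}^1 |\varphi_n(\rho+t^2)|^q \, dt \leq \e_n^q + (1-q)^{-2} \, \E (\tau^{(n)})^q .
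\]
The numbers $x_n=(1-q)\log T_n$ at least double at each step, and so $\sum x_n^2 e^{-x_n}$ is bounded by an absolute constant. Therefore
\begin{equation} \label{sum}
\sum_n m_n(q) \leq C(1-q)^{-4} .
\end{equation}
It follows that for every parabola $P$, the series for $\Psi(P(t))$ converges absolutely a.e., and $\Psi_n \circ P \to \Psi \circ P$ in $L^q(\R)$. Integrating over lines parallel to a coordinate axis gives $\| \psi \|_q^q \leq C_d(1-q)^{-4}$. Smaller exponents are covered by the compact support, and Chebyshev's inequality with $q=1-1/\log \lambda$ gives the distribution estimate.

We must check that $\Psi$ is nontrivial. Let $t$ be uniform on $[-1,1]$. Since $\Prob(|Y_0| \geq 1) \geq 1/3$, estimate \eqref{law} shows $|\varphi_0(t^2)| \geq 1/2$ with probability at least $1/3-2\e_0$. Also $\chi_0(t^2)=1$ with probability at least $9/10$. So $|(\chi_0\varphi_0)(t^2)| \geq 1/2$ with probability at least $1/5$, and
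\[
\E |(\chi_0\varphi_0)(t^2)|^{1/2} > 1/8 .
\]
On the other hand $\sum_{n \geq 1} m_n(1/2)<1/8$, provided we chose $\e_0$ small and $T_0$ large. Thus $\Psi \neq 0$ on a set of positive measure, and so $\psi$ is nonzero in every dimension.

\vspace{6pt} [Step 3.] Lastly we prove part (b). Consider first a function of one variable, $g(t)=\sum_l c_l\Psi(P_l(t))$ with real $c_l$. Let $I$ be a bounded interval containing the intervals of all the $P_l$. Fix $y>0$. By \eqref{Bbounds},
\[
|B(w)-B(w')| \leq C_y |w-w'|^{1/2} \qquad \text{when $\Imag w, \Imag w' \geq y$.}
\]
We know $\Psi_n \circ P_l \to \Psi \circ P_l$ in $L^{1/2}$, and $\E (\tau^{(n)})^{1/2} \to 0$ by \eqref{taumoment}. So we can pass to the limit in \eqref{admissible} with $z_0=1+iy$, obtaining
\[
\int_I B(1+g(t)+iy) \, dt \geq |I| \, B(1+iy) \geq 0 .
\]
As $y \downarrow 0$ the integrand decreases to $\log|1+g|$. Monotone convergence gives
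\begin{equation} \label{line}
\int_\R \log|1+g(t)| \, dt \geq 0 .
\end{equation}

Now let $g$ be a finite linear combination of affine images of $\psi$ on $\Rd$. The positive part of $\log|1+g|$ is integrable, since it is at most $2|g|^{1/2}$. We have $|1+g| \geq |1+\Real g|$. On every line, $\Real g$ has the form just considered, because $\psi$ is real and radial. Integrating \eqref{line} over a family of parallel lines proves part (b).

\subsection{\bf Proof of Theorem~\ref{integrable} --- integrable synthesizers} \label{integrable_proof} \

Define
\[
\Phi(f) = \int_\Rd ( |1-f|^p-1 ) \, dx .
\]
A functional of this type was used by Wolff \cite{W95} for harmonic gradients. The integrand is bounded in modulus by $|f|$, and so $\Phi$ is continuous on $L^1$ by the generalized dominated convergence theorem.

[Step 1.] We find a combination $g$ of translates of $\psi$ with $\Phi(g)<0$. There is a point $\xi_0 \neq 0$ with $\widehat{\psi}(\xi_0)\widehat{\psi}(-\xi_0) \neq 0$. This follows from symmetry if $\psi$ is real, and from analyticity of $\widehat{\psi}$ if $\psi$ has compact support. Take a real Schwartz function $u \neq 0$ whose Fourier transform is supported in small neighborhoods of $\pm \xi_0$. By Wiener's lemma, $u$ is the convolution of $\psi$ with an integrable function. Hence $u$ is an $L^1$-limit of finite combinations of translates of $\psi$. Since $\int u \, dx=0$,
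\[
\Phi(\lambda u) = \frac{p(p-1)}{2} \lambda^2 \int u^2 \, dx + O(\lambda^3) < 0
\]
for small $\lambda>0$. So by continuity, some finite sum $g=\sum_l \beta_l \psi(\cdot-y_l)$ has $\Phi(g)<0$.

For balls $D$ centered at $0$, the quantity $\| \charfn_D-g \|_p^p-|D|$ tends to $\Phi(g)$ as the radius grows. Fix $D$ and $\theta<1$ such that $\| \charfn_D-g \|_p^p<\theta|D|$.

\vspace{6pt} [Step 2.] Now we move this approximation onto the lattice. For almost every $x_0$, the sequence $jx_0$ enters each nonempty open subset of $\Rd/b\Zd$ with bounded gaps, by Kronecker's theorem. For such $x_0$ and all small $r>0$, we can therefore choose $j_l>0$ and $k_l \in \Zd$ with $j_l r$ as close as we like to $1$, and with $j_l x_0-bk_l$ as close as we like to $-y_l$. In the variable $x'=(x-x_0)/r$,
\[
\psi(j_l x-bk_l) = \psi(j_l r x'+j_l x_0-bk_l) ,
\]
which is close to $\psi(x'-y_l)$ in $L^p(dx')$. Thus for $f=\charfn_{x_0+rD}$ there is a finitely supported sequence $c$ with
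\begin{equation} \label{iterate}
\| f-Sc \|_p^p \leq \theta \| f \|_p^p , \qquad \| c \|_{\ell^p}^p \leq C \| f \|_p^p ,
\end{equation}
where $C=2|D|^{-1}\sum_l |\beta_l|^p$. By adding, we can satisfy \eqref{iterate} for every finite linear combination of indicators of disjoint balls of this kind. Such combinations are dense in $L^p$, by the Vitali covering theorem. Hence \eqref{iterate} can be satisfied for every $f \in L^p$, after slightly increasing $\theta$ and $C$.

Apply \eqref{iterate} to $f$, then to the remainder $f-Sc$, and so on, as in \cite[Appendix A]{L08}. The remainders tend to zero geometrically, and the coefficient sequences sum in $\ell^p$ to a preimage of $f$.

\subsection{\bf Proof of Corollary~\ref{nospan} --- failure of affine synthesis} \label{nospan_proof} \

Let $g$ be a finite linear combination of affine images of $\psi$. Pointwise,
\[
|\charfn_E-g|^p-\charfn_E \geq |1-g|^p-1 \geq p \log|1-g| .
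\]
The first inequality is an equality on $E$, and off $E$ it says $|1-g|^p \leq 1+|g|^p$. Integrate, and apply Theorem~\ref{jensen}(b) to $-g$. This gives $\| \charfn_E-g \|_p^p \geq |E|$, and the inequality extends to $\cX^p$ by continuity. In particular $\cX^p \neq L^p$.

Suppose $\cX^p$ contained a nonzero integrable function. Since $\cX^p$ is closed under complex conjugation, it would contain a real one, along with all its translates and dilates. Theorem~\ref{integrable} would then give $\cX^p=L^p$, which is false.

\end{document}
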